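\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sm}{\setminus}
\newcommand{\tb}{\tau^{\mathrm{br}}}

\begin{document}
\title{The Broadcast Time of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph on $n$ vertices, one of which holds a message. In each round, every vertex holding the message may pass it to one neighbour. If all vertices can be informed in $\lceil \log_2 n\rceil$ rounds wherever the message starts, then $G$ is called a broadcast graph.

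The question of when a random graph is a broadcast graph goes back to Scheinerman and Wierman and to Frieze and Molloy. We answer it with a hitting time theorem. Let $L=L(n)$ be the least degree that allows a source to reach $n$ vertices in $\lceil\log_2 n\rceil$ rounds. With high probability, the random graph process becomes a broadcast graph between the moments at which its minimum degree reaches $L$ and $L+1$. It does so exactly at the first moment for almost all $n$, including the powers of two, and exactly at the second for infinitely many $n$. We prove the same for one and two extra rounds, which covers the whole connected phase of the process.
\end{abstract}

\maketitle

\section{Introduction}

Broadcasting is the task of getting a message from one member of a network to all the others; see~\cite{HHL} for a survey. In the telephone model, the message starts at a vertex $v$ of a graph $G$, called the \textbf{source}. In each round, every informed vertex may \textbf{call} one of its neighbours, which is informed from then on. Let $b(G,v)$ be the least number of rounds in which all vertices can be informed. The \textbf{broadcast time} of $G$ is $b(G)=\max_v b(G,v)$. A round at most doubles the number of informed vertices, so for a graph on $n$ vertices
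\[
b(G)\ge k:=\lceil \log_2 n\rceil .
\]
When equality holds, $G$ is a \textbf{broadcast graph}.

Computing $b(G,v)$ is NP-hard~\cite{SCH}. Farley, Hedetniemi, Mitchell and Proskurowski~\cite{FHMP} asked how few edges a broadcast graph can have. Grigni and Peleg~\cite{GP} showed that the answer has order $n$ times the number of leading ones in the binary expansion of $n-1$. For recent work in which extra rounds are allowed, see~\cite{FH}.

\bigskip

Scheinerman and Wierman~\cite{SW} studied how dense the binomial random graph $\G(n,p)$ must be for optimal broadcasting to be possible; see also~\cite{Ger}. Frieze and Molloy~\cite{FM} proved that $p=C\log n/n$ suffices for a large constant $C$. This is the right order, since a broadcast graph is connected. A technical report of Chen~\cite{Chen} announces the exact threshold for the existence of a broadcast tree that finishes in $k$ rounds. We have seen only its abstract, which does not state the value, and so we claim no priority for the first-order location of the thresholds below. Our subject is the finer question of which edge turns the growing random graph into a broadcast graph, and why. We know of no earlier result of this kind.

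Give each pair from $V=\{1,\dots,n\}$ an independent label, uniform in $[0,1]$, and let $G_p$ consist of the pairs with label at most $p$. Then $G_p$ is distributed as $\G(n,p)$, and as $p$ increases we obtain the \textbf{random graph process}. Let $\tau_j$ be the least $p$ for which $G_p$ has minimum degree at least $j$, and let $\tb_t$ be the least $p$ for which $b(G_p)\le t$. For $1\le j\le t$ put
\[
M(t,j)=2^t-2^{t-j}+1 .
\]
Given a deadline $t\in\{k,k+1,k+2\}$, define
\[
L=\min\{j\ge 1: M(t,j)\ge n\},\qquad s=M(t,L)-n,\qquad \kappa=\log_2\frac{n}{s+1}.
\]
We call $s$ the \textbf{slack}. Finally, let $d^*>L$ be the solution of
\begin{equation}\label{eq:dstar}
d^*-L-L\log(d^*/L)=\log n .
\end{equation}
This is approximately the average degree at time $\tau_L$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and let $t=t(n)\in\{k,k+1,k+2\}$. With high probability,
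\[
\tau_L\le \tb_t\le \tau_{L+1}.
\]
If $\kappa\le(1-\eps)d^*$, then with high probability $\tb_t=\tau_L$.
\end{theorem}

Take $t=k$. By Lemma~\ref{lem:mindeg}, for every $n$ the threshold for being a broadcast graph is $np=d^*+O(\sqrt{\log n})$. The ratio $d^*/\log n$ ranges between $1+o(1)$ and about $3.864$, according to the binary expansion of $n$. Since $d^*\ge\log n$, the second part of the theorem applies whenever $s\ge n^{0.31}$, and this excludes only $O(N^{0.31}\log N)$ of the integers $n\le N$. For example, if $0.51\le n/2^k\le 0.74$, then the process becomes a broadcast graph exactly when its minimum degree reaches two. For $t=k+2$ we have $L=1$ and $s\ge n$, so two extra rounds are enough as soon as the graph is connected.

\bigskip

The inequality $\tau_L\le\tb_t$ holds for every outcome of the process, by the following well-known count (compare~\cite{GP}).

\begin{observation}\label{obs:degree}
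A source that makes at most $j\le t$ calls informs at most $M(t,j)$ vertices, itself included, in $t$ rounds.
\end{observation}

\begin{proof}
The $i$th vertex called by the source is called in round $i$ or later. So at most $2^{t-i}$ vertices are informed through it, and $1+\sum_{i=1}^j2^{t-i}=M(t,j)$.
\end{proof}

One might guess that this is the only obstruction. However, a source of degree $L$ with little slack needs a neighbour that is almost never idle, and such a neighbour must have degree about $\kappa$ or more. This shows that the condition in Theorem~\ref{thm:main} cannot be relaxed.

\begin{theorem}\label{thm:second}
Fix $\eps>0$ and let $t=t(n)\in\{k,k+1,k+2\}$. If $\kappa\ge(1+\eps)d^*$, then with high probability $\tb_t=\tau_{L+1}$.
\end{theorem}

For instance, if $n=3\cdot 2^{k-2}+1$ and $t=k$, then $L=2$ and $s=0$, and the process has to wait for minimum degree three. If $n=2^k$, then for $t=k,k+1,k+2$ the pair $(L,s)$ equals $(k,0)$, $(1,1)$, $(1,n+1)$, respectively. The two theorems then give the broadcast time at every stage.

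\begin{corollary}
Let $n=2^k$. With high probability, $b(G_p)=k+2$ for all $p\in[\tau_1,\tau_2)$, $b(G_p)=k+1$ for all $p\in[\tau_2,\tau_k)$, and $b(G_p)=k$ for all $p\ge\tau_k$.
\end{corollary}

A source chosen in advance has typical degree, and it usually needs nothing more than connectivity.

\begin{theorem}\label{thm:fixed}
Fix $\eps>0$, let $t=k$, and let $v$ be a given vertex. If $L\le(1-\eps)\log n$, then with high probability $b(G_{\tau_1},v)=k$. For all $n$, the property $b(\G(n,p),v)=k$ has the sharp threshold $p=\max\{L,\log n\}/n$.
\end{theorem}

Our plan comes from the work of Bal, Bennett, Dudek and Pra\l{}at~\cite{BBDP} on total acquisition, where weight is collected at one vertex and the amount collected can at most double at each move. They design a recursive tree that achieves this doubling with degrees below the average degree. They embed it from the root down with many leaves withheld, and attach the leftover vertices to the parents of those leaves by Hall's theorem. A broadcast is a doubling process run in the opposite direction, and we follow the same outline.

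We also use the tree embedding method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Hax01}. Giving separate treatment to vertices of low degree, and covering a prescribed set before the final matching, are ideas from the work on spanning trees of bounded degree~\cite{HKS,Mon}. Those results do not apply here, as our trees have a prescribed root and degrees up to $(1-\eps)np$.

\subsection{Notation and Conventions}

Asymptotic notation refers to $n\to\infty$, and $n$ is always assumed large. We write \textbf{w.h.p.}\ (with high probability) for ``with probability tending to $1$''. Logarithms without a base are natural. For a set $U$ of vertices, $\Gamma(U)$ is the set of vertices with a neighbour in $U$; it may intersect $U$. The graph $G_p^{(h)}$ is $G_p$ together with the $h$ pairs of smallest label at each vertex. Thus $G_p^{(h)}\subseteq G_{\tau_h}$ whenever $p\le\tau_h$.

We use Chernoff's inequality in the following form. If $X$ is binomial with mean $\mu$ and $0<\delta<1$, then $\Prob(|X-\mu|\ge\delta\mu)\le 2e^{-\delta^2\mu/3}$.

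\bigskip

Section~\ref{sec:warm} describes the difficulties, the tree and two tools. Theorems~\ref{thm:main}, \ref{thm:second} and~\ref{thm:fixed} are proved in Sections~\ref{sec:main}, \ref{sec:second} and~\ref{sec:fixed}. Section~\ref{sec:end} lists what remains open.

\section{Warming up for Theorem~\ref{thm:main}}\label{sec:warm}

The \textbf{binomial tree} $\B_0$ is a single vertex, and the root of $\B_i$ has $i$ children, which are the roots of copies of $\B_{i-1},\dots,\B_0$. The \textbf{rank} of a vertex of $\B_t$ is its number of children in $\B_t$. There are $2^t$ vertices in $\B_t$, and $2^{t-1-i}$ of them have rank $i$, for $0\le i<t$. If each non-root vertex of rank $i$ is called by its parent in round $t-i$, then all of $\B_t$ is informed in $t$ rounds. So to prove $b(G,v)\le t$, it suffices to embed in $G$ an $n$-vertex subtree of $\B_t$ that contains the root, with the root placed at $v$.

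This is easy when $n=2^k$ and $p=\log^3 n/n$. The graph $\G(n,p)$ contains the union of $k$ independent copies of $\G(n,p/k)$, and we spend one copy on each round. In each of the first $k-1$ rounds, the informed vertices greedily choose distinct uninformed neighbours. At least $n/2$ vertices are always available, so a choice fails with probability at most $(1-p/k)^{n/2}=o(n^{-2})$. The last round needs a perfect matching between two sets of size $n/2$, which exists w.h.p.\ by Hall's theorem. At the hitting time, four things go wrong.

\textbf{Problem~1:} Vertices of $\B_t$ have up to about $\log_2 n$ children, while the average degree may be only $\log n$. We spend the slack on pruning the tree, which brings the degrees down to about $\kappa$.

\textbf{Problem~2:} In~\cite{BBDP}, a few children of each vertex may fail and become leaves. Here the slack may be zero, so we cannot afford any failure. We set aside the vertices of atypical degree, and embed with a rule that looks ahead (Lemma~\ref{lem:FP}).

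\textbf{Problem~3:} When $np$ is close to $\log n$, many vertices have no neighbour in a typical set of size $n/2$, so the last matching does not exist. We pause when about half of the parents of the last leaves have been placed and see which vertices they fail to dominate. We then steer unused branches of the tree through these vertices.

\textbf{Problem~4:} All $n$ sources must succeed together. Our construction is deterministic, given a few properties of the graph, except for one step that fails with probability $e^{-\Omega(\log^2 n)}$.

\bigskip

We now define the tree. For $L\le j\le t$ let
\[
s_j=M(t,j)-n,\qquad \kappa_j=\log_2\frac{n}{s_j+1},
\]
so that $\kappa_L=\kappa$. If $L<t$ then $s_{L+1}\ge 2^{t-L-1}$, and if $L=t$ then $\kappa\le\log_2 n\le L$. Hence
\begin{equation}\label{eq:plusone}
\max\{j,\kappa_j\}\le L+1\qquad\text{for } j=\min\{L+1,t\}.
\end{equation}
Put $\ell=\lceil \log n/\sqrt{\log\log n}\,\rceil$. We will use that $\log n/\log\log n\ll\ell\ll\log n$.

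\begin{definition}
Let $L\le j\le t$ and let $D$ be a positive integer. Form $T^*$ from $\B_t$ by deleting the following vertices and all their descendants:
\begin{itemize}
\item[(a)] the children of the root of rank less than $t-j$;
\item[(b)] for each non-root vertex of rank $i$, its children with rank in $[\ell,i-D)$.
\end{itemize}
A \textbf{hub} is a non-root vertex of $T^*$ of rank at least $\ell$. The \textbf{block} of a hub consists of the hub, its children of rank less than $\ell$, and their descendants.
\end{definition}

Ranks always refer to $\B_t$. The blocks are disjoint copies of $\B_\ell$. There are at most $2^{t-\ell}$ hubs, and each has at most $D$ children that are hubs.

\begin{lemma}\label{lem:tree}
If $D\ge\kappa_j+\log_2(4t)$, then $T^*$ has a subtree $T$ with exactly $n$ vertices that contains the root, its $j$ children and all hubs. Moreover, all but $o(n)$ vertices of $T$ lie in \textbf{intact} blocks, that is, blocks contained in $T$.
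\end{lemma}

\begin{proof}
Rule (a) leaves $M(t,j)=n+s_j$ vertices. Rule (b) removes at most $2^{i-D}$ vertices for each vertex of rank $i$, and so at most
\[
\sum_{i=0}^{t-1}2^{t-1-i}\,2^{i-D}=t\,2^{t-1-D}<4tn\,2^{-D}\le s_j+1
\]
in total. Thus $|T^*|\ge n$. At most $2^\ell$ vertices of $T^*$ lie in no block, and there are $o(n)$ hubs. We may therefore remove non-hub vertices of blocks, one block at a time and leaves first, until $n$ vertices remain. At most one block is left partly stripped.
\end{proof}

The vertices of rank $0$ in intact blocks are the \textbf{late leaves} of $T$. Each of the other $2^{\ell-1}$ vertices of an intact block is the parent of exactly one late leaf. Following~\cite{BBDP}, we call these parents \textbf{bereft}.

\bigskip

Our first tool is a version for rooted forests of the theorems in~\cite{FP,Hax01}. We include their argument, since we need this exact form.

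\begin{lemma}\label{lem:FP}
Let $A$ and $W$ be disjoint sets of vertices in a graph, and let $D,m\ge1$ be integers. Let $F$ be a rooted forest with root set $A$ and $f$ other vertices, in which every vertex has at most $D$ children. Suppose that every $U\subseteq A\cup W$ satisfies
\[
|\Gamma(U)\cap W|\ge D|U|\ \text{ if } |U|\le m,\qquad |\Gamma(U)\cap W|>D|U|+f\ \text{ if } m<|U|\le 2m .
\]
Then $F$ can be embedded with its roots fixed and its other vertices in $W$.
\end{lemma}

\begin{proof}
We place one vertex at a time, parents before children. Let $W'$ be the unused part of $W$, and let $c(u)$ be the number of children already attached to $u$ (zero if $u$ is unused). For $U\subseteq A\cup W$ put
\[
\psi(U)=|\Gamma(U)\cap W'|-\sum_{u\in U}(D-c(u)).
\]
We maintain $\psi(U)\ge0$ for $|U|\le m$, which is true at the start. For $m<|U|\le2m$ we always have $\psi(U)>0$. Call $U$ tight if $|U|\le m$ and $\psi(U)=0$. Since $\psi$ is submodular, tight sets $U,U'$ satisfy $\psi(U\cup U')\le-\psi(U\cap U')\le0$. So their union is tight.

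Suppose that $x$ needs another child, and let $U^*$ be the union of all tight sets that do not contain $x$. Then $\psi(U^*)=0$, $\psi(U^*\cup\{x\})\ge0$ and $c(x)<D$. Hence $x$ has a neighbour $y\in W'\sm\Gamma(U^*)$, and we place the child at $y$. This lowers $\psi(U)$ only if $x\notin U$ and $y\in\Gamma(U)$, and then by one. No such $U$ was tight.
\end{proof}

The second tool is Haxell's extension of Hall's theorem, a standard means of finding disjoint short paths.

\begin{theorem}[Haxell~\cite{Hax95}]\label{thm:haxell}
Let $Z$ and $Z^*$ be disjoint sets and $r\ge2$. Consider a hypergraph in which every edge consists of one vertex of $Z$ and at most $r-1$ vertices of $Z^*$. Suppose that for every nonempty $Z'\subseteq Z$ and every $Y\subseteq Z^*$ with $|Y|\le(2r-3)(|Z'|-1)$, some edge meets $Z'$ and avoids $Y$. Then $Z$ is covered by pairwise disjoint edges.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

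We first locate $\tau_L$. Since $L\le t\le1.45\log n$, equation~\eqref{eq:dstar} gives
\begin{equation}\label{eq:range}
L+\log n\le d^*\le4\log n,\qquad\text{and hence}\qquad L\le\tfrac34d^* .
\end{equation}
Put $p_\pm=(d^*\pm\sqrt{\log n})/n$.

\begin{lemma}\label{lem:mindeg}
For every fixed integer $c\ge0$ we have $\Prob(\Bin(n-3,p_-)\le L+c)=n^{-1+o(1)}$. W.h.p.\ $p_-<\tau_L\le\tau_{L+1}\le p_+$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=x-L-L\log(x/L)$. By~\eqref{eq:range}, $1/5\le\varphi'\le1$ on $[np_-,np_+]$. So $\varphi(np_\pm)=\log n\pm\Theta(\sqrt{\log n})$. For fixed integers $c\ge-1$ and $c'\ge1$, the sum defining the probability below is within a factor $O(\log n)$ of its last term. Stirling's formula gives
\[
\Prob(\Bin(n-c',p_\pm)\le L+c)=e^{-\varphi(np_\pm)+O(\log\log n)}=n^{-1}e^{\mp\Theta(\sqrt{\log n})}.
\]
This proves the first claim, and $\tau_{L+1}\le p_+$ follows by the union bound.

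Let $\pi=\Prob(\Bin(n-1,p_-)<L)$, so that $n\pi\to\infty$. Two given vertices both have degree less than $L$ in $G_{p_-}$ with probability at most $\Prob(\Bin(n-2,p_-)<L)^2\le\pi^2/(1-p_-)^2$. By Chebyshev's inequality, w.h.p.\ some vertex has degree less than $L$.
\end{proof}

All our upper bounds come from the next statement.

\begin{proposition}\label{prop:embed}
Fix $\eps\in(0,1)$. Suppose that $L\le j\le t$, that $d=np$ satisfies $(1-o(1))\log n\le d\le5\log n$, and that $\max\{j,\kappa_j\}\le(1-\eps)d$.
\begin{itemize}
\item[(i)] If $\Prob(\Bin(n-3,p)\le j+c)\le n^{-1+o(1)}$ for every fixed $c$, then w.h.p.\ $b(G_p^{(j)})\le t$.
\item[(ii)] For any given vertex $v$, w.h.p.\ $b(G_p^{(1)},v)\le t$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Observation~\ref{obs:degree} gives $\tau_L\le\tb_t$. Take $p=p_-$ and $j=\min\{L+1,t\}$. By~\eqref{eq:plusone} and~\eqref{eq:range}, $\max\{j,\kappa_j\}\le0.8\,np$. So Lemma~\ref{lem:mindeg} and Proposition~\ref{prop:embed}(i) show that w.h.p.\ $b(G_p^{(j)})\le t$ and $G_p^{(j)}\subseteq G_{\tau_{L+1}}$. If $\kappa\le(1-\eps)d^*$, the same argument applies with $j=L$, and then $G_p^{(L)}\subseteq G_{\tau_L}$ w.h.p.
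\end{proof}

The rest of this section proves the proposition. Put $h=j$ in case (i) and $h=1$ in case (ii). In both cases
\begin{equation}\label{eq:rare}
\Prob(\Bin(n-3,p)\le h+c)\le n^{-1+o(1)}\quad\text{for every fixed }c .
\end{equation}
Set
\[
\beta=\frac{\eps}{100},\qquad a=\Big\lceil\frac{\beta\log n}{10}\Big\rceil,\qquad m=\Big\lceil\frac{10n}{\beta\log n}\Big\rceil,\qquad D=\lfloor(1-\eps/2)d\rfloor,
\]
and let $T$ be the tree given by Lemma~\ref{lem:tree} for $j$ and $D$. We work with the graphs $G^-\subseteq G_p\subseteq G^+$, where $G^-=G_{(1-\beta)p}$ and $G^+=G_{10\log n/n}$.

Before looking at the labels, split $V$ into sets $R_0,\dots,R_4$ with $|R_i|=\lfloor\beta n\rfloor$ for $i\ge1$. Call a vertex \textbf{bad} if, for some $i$, it has fewer than $(1-\beta)^2p|R_i|$ neighbours in $R_i$ in the graph $G^-$. Let $S$ be the set of bad vertices.

\begin{lemma}\label{lem:props}
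There are positive constants $\eta,\gamma,\sigma$ such that w.h.p.\ the following hold.
\begin{itemize}
\item[(P1)] In any subgraph of $G^+$, if $|U|\le\eta n/\log n$ and every vertex of $U$ has at least $r$ neighbours in a set $W$, where $r\le10\log n$, then $|\Gamma(U)\cap W|\ge(r-\frac{\beta}{20}\log n)|U|$.
\item[(P2)] In $G^-$, every set $U$ with $|U|\ge m$ has $|\Gamma(U)|\ge(1-\beta/4)n$.
\item[(P3)] $|S|\le n^{1-\gamma}$, and every vertex is within distance two in $G^+$ of at most $\sigma$ bad vertices.
\item[(P4)] A vertex of degree at most $h+2\sigma$ in $G_p$ is not within distance two in $G^+$ of any bad vertex other than itself.
\item[(P5)] $G^+$ has minimum degree at least $t$, and no two of its vertices have three common neighbours.
\end{itemize}
\end{lemma}

\begin{proof}
For (P1), let $\alpha=\beta/40$. Consider sets $U,Y$ of sizes $u,y$, where $u\ge1$, $\rho:=u\log n/n\le\eta$ and $y\le10u\log n$. We claim that fewer than $z=\lceil y+\alpha u\log n\rceil$ edges of $G^+$ join $U$ to $U\cup Y$. At most $11u^2\log n$ pairs are candidates, so the claim fails for given sets with probability at most
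\[
\Big(\frac{110e\,u^2\log^2n}{zn}\Big)^z\le\Big(\frac{300\rho}{\alpha}\Big)^z .
\]
There are at most $e^{u\log n}$ choices of $U$, and $\binom ny\le(1+\rho)^n\rho^{-y}\le e^{u\log n}\rho^{-y}$ choices of $Y$. Since $z\le11u\log n$, the total failure probability for given $u,y$ is at most
\[
\big(e^2(300/\alpha)^{11}\eta^{\alpha}\big)^{u\log n}\le n^{-3u}
\]
if $\eta$ is small enough. Summing over $u$ and $y$ proves the claim w.h.p.

Now let $Y=\Gamma(U)\cap W$. If $y>10u\log n$, there is nothing to prove. Otherwise apply the claim to $(U,Y)$, and again to $(U,\emptyset)$ to account for edges inside $U$ that are counted twice. We get $ru\le y+2\alpha u\log n$, as required.

For (P2), the probability that $G^-$ has no edge between some disjoint sets of sizes $m$ and $\lceil\beta n/5\rceil$ is at most $4^ne^{-1.6n}=o(1)$. It remains to note that $m+\beta n/5\le\beta n/4$.

For (P3) and (P4), fix a set $K$ of boundedly many vertices. If $x\in K$ is bad, then for some $i$ it has fewer than $(1-\beta)^2p|R_i|$ neighbours in $R_i\sm K$ in $G^-$. By Chernoff's inequality this has probability at most $n^{-2\gamma}$, for a constant $\gamma=\gamma(\eps)>0$. These events, for $x\in K$, are independent of each other and of the labels inside $K$. Markov's inequality gives $|S|\le n^{1-\gamma}$ w.h.p. Let $\sigma=\lceil1/\gamma\rceil$. If the rest of (P3) fails, then $G^+$ contains a tree on at most $2\sigma+3$ vertices with $\sigma+1$ bad vertices. The expected number of such trees is $O(n(\log n)^{2\sigma+2}n^{-2\gamma(\sigma+1)})=o(1)$. In the same way, by~\eqref{eq:rare}, the expected number of paths that violate (P4) is at most $O(n\log^2n)\cdot n^{-1+o(1)}\cdot n^{-2\gamma}=o(1)$.

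Finally, (P5) follows from Chernoff's inequality and from $n^5(10\log n/n)^6=o(1)$.
\end{proof}

From now on we assume (P1)--(P5). Applying (P1) to a largest permitted subset of $U$, we find a constant $\theta>0$ such that, in any subgraph of $G^+$,
\begin{equation}\label{eq:expand}
\begin{gathered}
\text{if $|U|\le m$ and each vertex of $U$ has at least $a$ neighbours in $W$,}\\
\text{then }|\Gamma(U)\cap W|\ge\theta|U|\log n .
\end{gathered}
\end{equation}
This lets us embed large forests of moderate degree.

\begin{lemma}\label{lem:bulk}
Let $F$ be a rooted forest with root set $A\subseteq V$ and at most $n/3$ other vertices, in which every vertex has at most $\ell$ children. Let $W\subseteq V\sm A$ with $|W|\ge n/2$. If each vertex of $A\cup W$ has at least $a$ neighbours in $W$ in $G^-$, then $F$ embeds in $G^-$ with its roots fixed and its other vertices in $W$.
\end{lemma}

\begin{proof}
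Apply Lemma~\ref{lem:FP} with $\ell$ in place of $D$. Its first condition follows from~\eqref{eq:expand}, as $\ell=o(\log n)$. Its second follows from (P2), as $m\ell=o(n)$ and so $n/2-\beta n/4>2m\ell+n/3$.
\end{proof}

Next we give each bad vertex a \textbf{partner}, which will call it in the last round. Go through $S$ in increasing order. For $x\in S$, let $q(x)$ be the vertex outside $S$, not already a partner, for which the pair $xq(x)$ has the smallest label. Let $P=q(S)$.

For each source $v\notin P$ we also choose the vertices $v_1,\dots,v_j$ that it will call. If $v\notin S$, they are its $j$ lowest-numbered neighbours in $G^-$ outside $S\cup P$. If $v\in S$, then $v_1=q(v)$, and $v_2,\dots,v_j$ are the vertices outside $S\cup P$ joined to $v$ by the pairs of smallest label.

\begin{lemma}\label{lem:first}
All pairs $xq(x)$ are edges of $G_p^{(1)}$, and every vertex has at most $2\sigma$ neighbours in $S\cup P$ in $G^+$. If $v\notin S\cup P$, then $v_1,\dots,v_j$ exist. In case (i), all pairs $vv_i$ are edges of $G_p^{(j)}$ for every $v\notin P$.
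\end{lemma}

\begin{proof}
By (P5), $G_p^{(j)}\subseteq G^+$. Suppose that the first claim holds for the bad vertices before $x$. A neighbour of $x$ in $G^+$ is unavailable only if it is bad, or is the partner of another bad vertex within distance two of $x$. By (P3) at most $2\sigma$ neighbours are unavailable. So $xq(x)\in G_p$ if $x$ has degree more than $2\sigma$ in $G_p$. Otherwise (P4) shows that all neighbours are available, and $xq(x)$ is the pair of smallest label at $x$. This proves the first claim. The second follows from (P3) in the same way.

A vertex outside $S$ has at least $(1-6\beta)d\ge j+2\sigma$ neighbours in $G^-$, which gives the third claim. For the last, let $v\in S$. If $v$ has degree at least $j+2\sigma$ in $G_p$, then $vv_2,\dots,vv_j\in G_p$. Otherwise, by (P4), the only neighbour of $v$ in $G^+$ that lies in $S\cup P$ is $q(v)$. Then $vv_1,\dots,vv_j$ are the $j$ pairs of smallest label at $v$.
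\end{proof}

It is enough to treat sources outside $P$. In case (i), our schedule for a bad source $x$ will begin with a call to $q(x)$, and reversing this one call gives a schedule for the source $q(x)$. In case (ii), the given vertex is bad or adjacent in $G^+$ to a bad vertex with probability $O(n^{-2\gamma}\log n)$. So w.h.p.\ it is outside $S\cup P$, and the pairs $vv_i$ lie in $G^-$.

Fix such a source $v$, and put $R_i'=R_i\sm(S\cup P\cup\{v,v_1,\dots,v_j\})$. By Lemma~\ref{lem:first} and (P5), a vertex other than $v$ has at most $2\sigma+3$ neighbours in the set removed. Hence, in $G^-$,
\begin{equation}\label{eq:degrees}
\begin{gathered}
\text{each vertex outside $S\cup\{v\}$ has at least $(1-7\beta)d$ neighbours in $R_0'$}\\
\text{and at least $2a$ neighbours in each of $R_1',\dots,R_4'$.}
\end{gathered}
\end{equation}
Split the intact blocks of $T$ as evenly as possible into \textbf{ordinary} and \textbf{spare} blocks. Each kind contains $(\frac14-o(1))n$ bereft vertices, and there are $n^{1-o(1)}$ spare blocks. We embed $T$ in five steps.

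\bigskip

\textbf{Step 1: the hubs.} Place the root at $v$ and its child of rank $t-i$ at $v_i$. The hubs form a forest rooted at some of the $v_i$, with at most $2^{t-\ell}=o(n/\log n)$ vertices. By~\eqref{eq:degrees} and (P1), every $U\subseteq R_0'\cup\{v_1,\dots,v_j\}$ with $|U|\le2^{t-\ell+1}$ satisfies
\[
|\Gamma(U)\cap R_0'|\ge(1-8\beta)d\,|U|\ge(D+1)|U|
\]
in $G^-$. So Lemma~\ref{lem:FP}, with $2^{t-\ell}$ in place of $m$, embeds the remaining hubs in $R_0'$.

\medskip

\textbf{Step 2: the ordinary blocks.} Consider the unplaced vertices of $T$ that are not late leaves and do not lie in spare blocks. There are $(\frac14+o(1))n$ of them, and they hang from the hubs and the $v_i$ in a forest with at most $\ell$ children per vertex. Let $W$ be the set of unused vertices outside $S\cup P\cup R_2\cup R_3\cup R_4$. Then $R_1'\subseteq W$ and $|W|\ge n/2$. By~\eqref{eq:degrees} and Lemma~\ref{lem:bulk}, we can embed this forest in $G^-$ using $W$.

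\medskip

Let $B\subseteq V\sm S$ be the image of the bereft vertices of the ordinary blocks, so that $|B|\ge n/5$. Let $X$ be the set of unused vertices outside $S\cup P$ that have fewer than $a$ neighbours in $B$ in the graph $G_p$. Both sets depend on $v$. The next lemma is the only further use of randomness.

\begin{lemma}\label{lem:sprinkle}
W.h.p., for all the sources $v$ under consideration, $|X|\le n^{1-\Omega(1)}$ and every vertex outside $S\cup\{v\}$ has at least $a$ neighbours in $G^-$ in each of $R_2'\sm X$, $R_3'\sm X$ and $R_4'\sm X$.
\end{lemma}

\begin{proof}
Here we do not condition on (P1)--(P5). Let $\F$ record $G^-$ and the labels of all pairs with a bad end. Then $\F$ determines $S$, $q$ and the $v_i$. In Steps 1 and 2, take the first valid embedding in some fixed order. Then $\F$ also determines whether these choices can all be made, whether~\eqref{eq:degrees} holds, and the resulting partial embedding. Condition on an outcome of $\F$ for which all of this succeeds for $v$.

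The pairs inside $V\sm S$ now belong to $G_p$ independently, each with probability at least $\beta p$. So an unused vertex outside $S\cup P$ expects at least $0.18\beta\log n$ neighbours in $B$. By Chernoff's inequality it lies in $X$ with probability at most $n^{-2\gamma'}$, for a constant $\gamma'=\gamma'(\eps)\in(0,1/2)$. These events are independent, as they involve disjoint sets of pairs. Hence
\[
\Prob(|X|\ge n^{1-\gamma'})\le(en^{-\gamma'})^{n^{1-\gamma'}} .
\]
Also, at least $a$ out of $2a$ given vertices lie in $X$ with probability at most $4^an^{-2\gamma'a}=e^{-\Omega(\log^2n)}$. Apply this to the neighbours provided by~\eqref{eq:degrees}, and take a union bound over vertices, the three sets, and sources. Since (P1)--(P5) hold w.h.p.\ and guarantee that Steps 1 and 2 succeed, the lemma follows.
\end{proof}

\textbf{Step 3: the exceptional vertices.} Let $Z=X\cup q(S\sm\{v\})$. Its vertices are unused and lie outside $S$, and $|Z|\le n^{1-\Omega(1)}$. Let $A$ be the image of the hubs of the spare blocks, and now let $W=R_2'\sm X$. The sets $Z$, $A$ and $W$ are disjoint, $W$ is unused, and $|W|=(\beta-o(1))n$.

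\begin{lemma}\label{lem:paths}
In $G^-$ there are vertex-disjoint paths of length at most $\ell-1$, one from each vertex of $Z$ to $A$, whose internal vertices lie in $W$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:haxell} with $r=\ell$ to the vertex sets of all such paths. Let $\emptyset\ne Z'\subseteq Z$, and let $Y\subseteq A\cup W$ with $|Y|\le2\ell|Z'|$. Since $|A|=n^{1-o(1)}$, we have $|A\sm Y|\ge|Z'|$.

Let $U_0$ be either $Z'$ or $A\sm Y$, and define $U_{i+1}=(\Gamma(U_i)\cap W)\sm Y$. As long as $|Z'|\le|U_i|\le m$, Lemma~\ref{lem:sprinkle} and~\eqref{eq:expand} give
\[
|U_{i+1}|\ge\theta|U_i|\log n-2\ell|Z'|\ge|U_i|\sqrt{\log n}.
\]
So $|U_i|\ge m$ for some $i=O(\log n/\log\log n)$. Then (P2) gives $|U_{i+1}|\ge|W|-\beta n/4-|Y|>|W|/2$.

The two sets obtained in this way from $Z'$ and from $A\sm Y$ must intersect. Hence some path of length $O(\log n/\log\log n)<\ell$ joins $Z'$ to $A\sm Y$ through $W\sm Y$. This is the hypothesis of Theorem~\ref{thm:haxell}.
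\end{proof}

Suppose that the path to $z\in Z$ has length $i$. In the spare block whose hub is at the other end, take the descending path from the hub through vertices of ranks $\ell-1,\dots,\ell-i$, and embed it along the path to $z$. As $\ell-i\ge1$, the vertex placed at $z$ is bereft. If $z=q(x)$ with $x\in S$, place its late leaf at $x$. This step uses $o(n)$ vertices, and afterwards all of $S\cup P\cup X$ is used.

\medskip

\textbf{Step 4: the spare blocks.} The unplaced vertices of $T$ other than late leaves all lie in spare blocks, and there are at most $n/3$ of them. They hang in a forest from vertices placed outside $S\cup\{v\}$. Let $W$ be the set of unused vertices outside $R_4$. Then $R_3'\sm X\subseteq W$ and $|W|\ge n/2$. By Lemmas~\ref{lem:sprinkle} and~\ref{lem:bulk}, we can embed this forest using $W$.

\medskip

\textbf{Step 5: the late leaves.} Let $Q$ be the image of the bereft vertices whose late leaf is still unplaced, and let $Q'$ be the set of unused vertices. Since $T$ has exactly $n$ vertices, $|Q|=|Q'|=(\frac12-o(1))n$. The following lemma places the remaining leaves.

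\begin{lemma}
The graph $G_p$ has a perfect matching between $Q$ and $Q'$.
\end{lemma}

\begin{proof}
We have $B\subseteq Q$, and $Q'$ avoids $S\cup P\cup X$. So each vertex of $Q'$ has at least $a$ neighbours in $Q$. We also have $R_4'\sm X\subseteq Q'$, and $Q$ avoids $S\cup\{v\}$. So, by Lemma~\ref{lem:sprinkle}, each vertex of $Q$ has at least $a$ neighbours in $Q'$.

In a balanced bipartite graph it suffices to check Hall's condition for sets $U$, on either side, with $|U|\le\lceil|Q|/2\rceil$. If $|U|\le m$, it follows from~\eqref{eq:expand}. If $|U|>m$, then by (P2) at least $|Q|-\beta n/4\ge|U|$ vertices of the other side have a neighbour in $U$.
\end{proof}

We have embedded $T$ with its root at $v$, using only edges of $G_p$ and the pairs $vv_i$ and $xq(x)$. By Lemma~\ref{lem:first}, these all lie in $G_p^{(h)}$. This completes the proof of Proposition~\ref{prop:embed}, and with it the proof of Theorem~\ref{thm:main}.

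\section{Proof of Theorem~\ref{thm:second}}\label{sec:second}

By Theorem~\ref{thm:main}, we only need to show that w.h.p.\ $\tb_t\ge\tau_{L+1}$. Let $g=\lfloor(1+\eps/2)d^*\rfloor$. Then $\kappa-g\to\infty$, and in particular $g\le t-1$. We first check that vertices of low degree have no neighbours of high degree.

\begin{lemma}\label{lem:nbrs}
W.h.p.\ no edge of $G_{p_+}$ joins a vertex of degree at most $L$ in $G_{p_-}$ to a vertex of degree more than $g$ in $G_{p_+}$.
\end{lemma}

\begin{proof}
Fix an ordered pair of vertices, and consider their degrees into the other $n-2$ vertices. These are independent of each other and of the label of the pair. The first is at most $L$ in $G_{p_-}$ with probability at most $n^{-1+o(1)}$, by Lemma~\ref{lem:mindeg}. The second is at least $g$ in $G_{p_+}$ with probability $n^{-\Omega(1)}$, by Chernoff's inequality. So the expected number of such edges is at most $n^2p_+\cdot n^{-1+o(1)}\cdot n^{-\Omega(1)}=o(1)$.
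\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Assume the conclusions of Lemmas~\ref{lem:mindeg} and~\ref{lem:nbrs}, and let $p_-\le p<\tau_{L+1}$. Then $G_p$ has a vertex $v$ of degree at most $L$, and all neighbours of $v$ have degree at most $g$. Consider any schedule with source $v$. By Observation~\ref{obs:degree}, at most $M(t-1,g)$ vertices are informed through the first vertex that $v$ calls. At most $2^{t-i}$ are informed through the $i$th. So the number informed after $t$ rounds is at most
\[
M(t,L)-2^{t-1}+M(t-1,g)=n+s+1-2^{t-1-g}.
\]
This is less than $n$, because $2^{t-1-g}\ge n2^{-1-g}=(s+1)2^{\kappa-g-1}>s+1$. Hence $b(G_p)>t$. By monotonicity the same holds for $p<p_-$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

Let $j=\min\{L+1,k\}$, so that $\max\{j,\kappa_j\}\le L+1$ by~\eqref{eq:plusone}. We may assume that $\eps<1$.

Suppose that $L\le(1-\eps)\log n$, and take $np=\log n-\sqrt{\log n}$. W.h.p.\ $G_p$ has an isolated vertex, and then $G_p^{(1)}\subseteq G_{\tau_1}$. Proposition~\ref{prop:embed}(ii) gives $b(G_{\tau_1},v)=k$ w.h.p.

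For general $L$, take $np=(1+\eps)\max\{L,\log n\}$. W.h.p.\ there is no isolated vertex, so $G_p^{(1)}=G_p$, and Proposition~\ref{prop:embed}(ii) gives $b(G_p,v)=k$ w.h.p. On the other hand, let $np\le(1-\eps)\max\{L,\log n\}$. If $L\le\log n$, then w.h.p.\ $G_p$ has an isolated vertex. If $L>\log n$, then w.h.p.\ $v$ has degree less than $L$, and Observation~\ref{obs:degree} applies. In both cases w.h.p.\ $b(G_p,v)>k$. \qed

\section{Concluding Remarks}\label{sec:end}

We have shown that the random graph process becomes a broadcast graph between $\tau_L$ and $\tau_{L+1}$, and we have identified the exact moment unless $\kappa=(1+o(1))d^*$. In that remaining case we prove only the two bounds. For $t=k$ it concerns a sparse set of integers, all with $s<n^{0.31}$. We expect the answer there to depend on the degrees of the neighbours of the last few vertices of degree $L$.

The hitting time theorem transfers the known laws for the minimum degree to broadcasting. For example, suppose that $t=k$, that $L$ is constant and that $s\ge n^{0.31}$. If $np=\log n+(L-1)\log\log n+c$, then by a theorem of Erd\H{o}s and R\'enyi~\cite{ER} the probability that $\G(n,p)$ is a broadcast graph tends to $\exp(-e^{-c}/(L-1)!)$.

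Our proof shows that optimal schedules exist, and we have not tried to find them efficiently. It would be interesting to know whether this can be done in polynomial time at the hitting time. One may also ask for the broadcast time of the giant component below the connectivity threshold, where long induced paths become a further obstruction.

\end{document}
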